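\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\lm}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\mA}{\mathcal A}
\newcommand{\mR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}

\title{\Large\textbf{Periodic solutions of forced Kirchhoff equations\\ by a single contraction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Baldi's theorem on the existence, regularity and local uniqueness of time-periodic solutions of the forced Kirchhoff equation. It covers every dimension, Dirichlet and periodic boundary conditions, and Sobolev and analytic data, for parameters in Cantor sets of asymptotically full measure.

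The Nash--Moser iteration is replaced by one application of the contraction principle to the tension, which is a scalar function of time. The argument also needs less regularity of the forcing and gives more regularity of the solution.\footnote{\textit{Mathematics Subject Classification:} 35L70; 35B10, 37K55, 47H10.}
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{K0}
u_{tt}-\Delta u\Big(1+\int_\Omega|\nabla u|^2\,dx\Big)=\varepsilon g(x,t),\qquad x\in\Omega,\ t\in\R,
\end{equation}
in dimension $d\ge1$, where $\varepsilon>0$ is small and $g$ is $2\pi/\om$-periodic in time. Either $\Omega\subset\R^d$ is a smooth bounded domain and
\begin{equation}\label{Dir}
u=0\quad\text{on }\partial\Omega\times\R,
\end{equation}
or $\Omega=(0,2\pi)^d$ and
\begin{equation}\label{per}
u(x+2\pi k,t)=u(x,t)\qquad\forall k\in\Z^d .
\end{equation}

The model goes back to Kirchhoff \cite{K}, and the study of its Cauchy problem to Bernstein \cite{Ber}; see the survey \cite{Sp}. Baldi \cite{Ba} proved that \eqref{K0} has a locally unique solution of period $2\pi/\om$ and size $O(\varepsilon)$ for most values of $(\om,\varepsilon)$. Quasi-periodic solutions were later found by Montalto \cite{Mo} on the circle and by Corsi and Montalto \cite{CM} on $\T^d$; see also the KAM theorem in \cite{CGZ}. All these works use a Nash--Moser or KAM scheme, and we know of no earlier proof of Baldi's theorem without one.

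\medskip

Here we prove that theorem from Banach's fixed point theorem, the spectral theorem with the min-max principle, and Weyl's law. No result of \cite{Ba} is assumed.

There are two obstacles: small divisors, and the two derivatives in the nonlinearity. Both cost derivatives \emph{in space only}, whereas the nonlinearity enters through the tension $1+a(t)$, where $a=\int_\Omega|\nabla u|^2dx$, which does not depend on $x$. We therefore take $a$ as the unknown. Given $a$, we solve the linear equation for $u$ and recompute $a$. The lost derivatives fall on the fixed datum $g$, and they do not accumulate when this step is repeated.

The step is undefined when $a$ is resonant. We remedy this by gradually switching off the forcing on each mode that approaches resonance. The result is a contraction for \emph{every} frequency. Its fixed point is Lipschitz in $\om$, and it follows at once that for most $\om$ no mode has been switched off. There is no Newton scheme, no smoothing operator and no sequence of parameter sets, and the equation is never linearised.

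\medskip

Several ingredients come from earlier work. From \cite{Ba} we take the functional setting, the inversion of each mode in a basis of Hill eigenfunctions, the type of non-resonance condition, the count of the resonant intervals and the treatment of the space average. Freezing the tension is a familiar device for the Cauchy problem, see \cite{AS,Sp}. Extending a construction to all parameters by cut-offs, and testing non-resonance on the final solution, are standard in Nash--Moser theory, see for instance \cite{BB,CM}. Our contribution is to show that, combined at the level of $a$, these devices make that theory unnecessary for \eqref{K0}.

In other small divisor problems, quadratic schemes have been avoided by different means. Bambusi \cite{Bam} uses a stronger Diophantine condition, which for wave equations holds on a set of measure zero. Delort \cite{De} and Alazard and Shao \cite{AlS} use paradifferential calculus.

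\section{Functional setting and main results}

As in \cite{Ba}, we rescale time so that the period is $2\pi$, replace $u$ by $\varepsilon^{1/3}u$ and put $\mu:=\varepsilon^{2/3}$. The equation becomes
\begin{equation}\label{K}
\om^2u_{tt}-\Delta u\Big(1+\mu\int_\Omega|\nabla u|^2\,dx\Big)=\mu g(x,t),\qquad t\in\T:=\R/2\pi\Z .
\end{equation}
Let $H:=H^1(\T,\R)$, with norm $\|y\|^2:=\int_\T(y^2+y'^2)\,dt$. We constantly use the elementary inequalities
\[
\|y\|_\infty\le\|y\|,\qquad \|y_1y_2\|\le2\|y_1\|\,\|y_2\| .
\]

\subsection{Case of Dirichlet boundary conditions}

Let $(\varphi_j)_{j\ge1}$ be a real orthonormal basis of $L^2(\Omega)$ made of Dirichlet eigenfunctions, $-\Delta\varphi_j=\lm_j^2\varphi_j$, with $0<\lm_1\le\lm_2\le\dots$ Weyl's law \cite[XIII.15]{RS} states that
\begin{equation}\label{Weyl}
\lm_j\,j^{-1/d}\to c_\Omega\in(0,\infty)\qquad\text{as }j\to\infty .
\end{equation}
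For $\sigma,s\ge0$, let $X_{\sigma,s}$ be the space of functions $u=\sum_ju_j(t)\varphi_j(x)$ such that $u_j\in H$ and
\[
\|u\|_{\sigma,s}^2:=\sum_{j\ge1}\lm_j^{2s}e^{2\sigma\lm_j}\|u_j\|^2<\infty .
\]

As in \cite{Ba}, a solution is \emph{classical} if $u\in X_{\sigma,s}$ and $u_{tt}\in X_{\sigma,s-2}$ for some $s>2$. Then $u$ is $C^2$ in time, $u_{tt}$ and $\Delta u$ are continuous with values in $L^2(\Omega)$, and \eqref{K} holds at every time. By a \emph{Cantor set} of parameters $(\om,\mu)$ we mean a relatively closed set whose sections at fixed $\mu$ are nowhere dense.

\begin{theorem}[Dirichlet boundary conditions]\label{thm:Dir}
Let $\sigma\ge0$, $R>0$, $g\in X_{\sigma,s_0}$ and
\begin{equation}\label{range}
\frac{d+3}{2}<s_1<s_0+1-d .
\end{equation}
There are $\delta,C>0$ such that, for each $\g\in(0,\lm_1)$, there is a Cantor set $\mA_\g\subset(0,\infty)\times(0,\delta\g)$ with the following two properties.

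\emph{(i)} If $(\om,\mu)\in\mA_\g$, problem \eqref{K}\eqref{Dir} has exactly one solution $u$ in the ball $\{\|u\|_{\sigma,s_1}<R\}$. This solution is classical, and
\begin{equation}\label{est}
\|u\|_{\sigma,s_1}\le C\,\frac\mu\g,\qquad\|u_{tt}\|_{\sigma,s_1-2}\le C\,\frac{\mu}{\g\om^2}.
\end{equation}

\emph{(ii)} Given $0<\bom_1<\bom_2<\infty$, there is $\bar C$, independent of $\g$, such that the rectangle $\mR_\g:=(\bom_1,\bom_2)\times(0,\delta\g)$ satisfies
\[
\frac{|\mR_\g\cap\mA_\g|}{|\mR_\g|}>1-\bar C\g .
\]
\end{theorem}

\begin{remark}
Theorem 1 of \cite{Ba} is the case $R=1$, $s_0>2d$, $1+d<s_1<1+s_0/2$. These inequalities imply \eqref{range}, because $1+d\ge(d+3)/2$ and $s_0/2<s_0-d$. The range \eqref{range} is nonempty as soon as $s_0>(3d+1)/2$.
\end{remark}

\begin{remark}
The Sobolev case is $\sigma=0$. Analytic data are covered as well, since $X_{\sigma_0,0}\subset X_{\sigma,s_0}$ for all $\sigma<\sigma_0$ and all $s_0$.
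\end{remark}

\subsection{Case of periodic boundary conditions}

Now let $(\varphi_j)_{j\ge0}$ be a real orthonormal basis of eigenfunctions of $-\Delta$ on $\T^d$, with $\varphi_0$ constant and $0=\lm_0<1=\lm_1\le\lm_2\le\dots$ Weyl's law \eqref{Weyl} still holds. Define $\tilde X_{\sigma,s}$ as above, adding the term $\|u_0\|^2$ to $\|u\|_{\sigma,s}^2$.

\begin{theorem}[Periodic boundary conditions]\label{thm:per}
Let $\sigma\ge0$, $R>0$, assume \eqref{range}, and let $g\in\tilde X_{\sigma,s_0}$ have zero mean on $\T^{d+1}$. Then the conclusions of Theorem \ref{thm:Dir} hold for problem \eqref{K}\eqref{per} and all $\g\in(0,1)$, in the class of functions $u\in\tilde X_{\sigma,s_1}$ with zero mean on $\T^{d+1}$.
\end{theorem}

This contains Theorem 2 of \cite{Ba}, where the first bound in \eqref{est} has an extra factor $1+\om^{-2}$. The basis $e^{ik\cdot x}$ used there changes the norms by a constant factor, which is immaterial since $R$ is arbitrary.

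\subsection{Outline of the proof}

Section \ref{sec:fix} constructs the tension $a(\om,\mu)$ for all frequencies. Section \ref{sec:sol} shows that it gives the locally unique solution when it is non-resonant, and Section \ref{sec:Cantor} shows that this happens for most parameters. The linear estimate used throughout is proved in Section \ref{sec:inv}. Section \ref{sec:proof} concludes the proof of both theorems. The Appendix recalls what is needed about Hill's equation.

\section{The fixed point scheme}\label{sec:fix}

Put $\tau:=\min\{s_0+1-s_1,\,2s_1-3\}$. By \eqref{range}, $\tau>d$. Moreover
\begin{equation}\label{tau}
s_1+\tau-1\le s_0,\qquad\tau+3\le2s_1,\qquad3\tau+1\le2s_0,
\end{equation}
where the last inequality is twice the first plus the second. We write $\|\cdot\|_s$ for $\|\cdot\|_{\sigma,s}$. Constants $C$ may depend on $\Omega,\sigma,s_0,s_1,g$, but never on $\g,\om,\mu,j$.

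Let $B:=\{a\in H:\|a\|\le1/4\}$. On the set of pairs $z=(\om,a)\in(0,\infty)\times B$ we use the distance
\[
\dist(z,\tilde z):=|\log\om-\log\tilde\om|+\|a-\tilde a\|,
\]
and to each pair we associate the operators
\[
D_j(z)y:=\om^2\lm_j^{-2}y''+(1+a)y .
\]
In components, \eqref{K} reads
\begin{equation}\label{system}
D_j(\om,a)u_j=\mu\lm_j^{-2}g_j\quad\forall j\ge1,\qquad a=\mu\sum_j\lm_j^2u_j^2 .
\end{equation}

For $a\in B$, let $p_l(a)^2$, $l\ge0$, be the eigenvalues of Hill's problem
\[
\psi''+p^2(1+a)\psi=0\quad\text{on }\T,
\]
repeated according to multiplicity, with $0=p_0<p_1\le p_2\le\dots$

\begin{lemma}[Hill's problem]\label{lem:Hill}
For $a,b\in B$ and $l\ge1$,
\begin{equation}\label{Hill}
|\log p_l(a)-\log p_l(b)|\le\|a-b\|,\qquad p_l(a)\ge l/3 .
\end{equation}
The eigenfunctions can be chosen to form an orthonormal basis $(\psi_l)_{l\ge0}$ of $L^2(\T,(1+a)dt)$ and an orthogonal basis of $H$ for the norm
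\[
\|y\|_{(a)}^2:=\int_\T\big(y'^2+(1+a)y^2\big)\,dt=\sum_l(1+p_l^2)y_l^2,\qquad y=\sum_ly_l\psi_l .
\]
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

We measure the distance of the $j$-th mode from resonance by
\[
m_j(z):=\min\Big\{1,\ \inf_{l\ge1}\Big|\log\frac{\om p_l(a)}{\lm_j}\Big|\Big\}.
\]
By \eqref{Hill}, $m_j$ is an infimum of $1$-Lipschitz functions of $z$. Hence it is $1$-Lipschitz.

\begin{lemma}[Inversion of $D_j$]\label{lem:inv}
If $m_j(z)>0$ and $f\in H$, the equation $D_j(z)y=f$ has a unique solution $y=D_j(z)^{-1}f$ in $H$, and
\begin{equation}\label{inv}
\|D_j(z)^{-1}f\|\le\frac{6\|f\|}{m_j(z)} .
\end{equation}
If also $m_j(\tilde z)>0$, then
\begin{equation}\label{invLip}
\|D_j(z)^{-1}f-D_j(\tilde z)^{-1}f\|\le\frac{C\|f\|}{m_j(z)\,m_j(\tilde z)}\,\dist(z,\tilde z).
\end{equation}
\end{lemma}

\begin{proof}
See Section \ref{sec:inv}.
\end{proof}

Fix $\g\in(0,\lm_1)$, and introduce the thresholds and cut-offs
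\[
\eta_j:=\g\,\lm_1^\tau\,\lm_j^{-\tau-1}<1,\qquad\chi_j(z):=\min\{1,\,m_j(z)/\eta_j\}.
\]
Define
\[
Y_j(z):=\chi_j(z)^2\,D_j(z)^{-1}g_j,\qquad\Phi(z):=\sum_j\lm_j^{-2}\,Y_j(z)^2,
\]
with $Y_j(z):=0$ if $m_j(z)=0$. If $g_j$ is replaced by $\chi_j^2g_j$, system \eqref{system} is solved by $u_j=\mu\lm_j^{-2}Y_j(\om,a)$ whenever $a=\mu^3\Phi(\om,a)$.

\begin{lemma}[The map $\Phi$]\label{lem:Phi}
There is a constant $C_1$ such that, for all $z,\tilde z\in(0,\infty)\times B$,
\[
\|\Phi(z)\|\le C_1\g^{-3},\qquad\|\Phi(z)-\Phi(\tilde z)\|\le C_1\g^{-3}\dist(z,\tilde z).
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{Y}
\|Y_j(z)\|\le6\eta_j^{-1}\|g_j\|,\qquad\|Y_j(z)-Y_j(\tilde z)\|\le C\eta_j^{-2}\|g_j\|\dist(z,\tilde z).
\end{equation}
Write $m,\chi,y$ for $m_j(z),\chi_j(z),D_j(z)^{-1}g_j$, and use tildes for the values at $\tilde z$. The first bound follows from \eqref{inv} and $\chi\le m/\eta_j$. For the second we may assume $m\le\tilde m$ and $\tilde m>0$. Then $\chi\le\tilde\chi$, and
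\[
\|\chi^2y-\tilde\chi^2\tilde y\|\le\chi\tilde\chi\,\|y-\tilde y\|+2(\tilde\chi-\chi)\,\tilde\chi\|\tilde y\|,
\]
where the terms containing $y$ are absent if $m=0$. To the first term on the right apply \eqref{invLip} and $\chi\tilde\chi\le m\tilde m/\eta_j^2$. In the second, $\tilde\chi-\chi\le\dist(z,\tilde z)/\eta_j$, and $\tilde\chi\|\tilde y\|\le6\|g_j\|/\eta_j$ by \eqref{inv}. This proves \eqref{Y}.

Now factor $Y_j(z)^2-Y_j(\tilde z)^2$ as sum times difference. By \eqref{Y} and $\eta_j<1$, both $\|\Phi(z)\|$ and the Lipschitz constant of $\Phi$ are at most
\[
C\sum_j\lm_j^{-2}\eta_j^{-3}\|g_j\|^2=C\lm_1^{-3\tau}\g^{-3}\sum_j\lm_j^{3\tau+1}\|g_j\|^2 .
\]
The last series converges because $3\tau+1\le2s_0$.
\end{proof}

Fix $\delta>0$ with $C_1\delta^3\le1/4$. It will be decreased later, independently of $\g$.

\begin{lemma}[Construction of the tension]\label{lem:fix}
For all $\om>0$ and $0<\mu<\delta\g$, the equation $a=\mu^3\Phi(\om,a)$ has a unique solution $a(\om,\mu)\in B$. It is continuous in $(\om,\mu)$, and
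\begin{equation}\label{aLip}
\|a(\om,\mu)-a(\tilde\om,\mu)\|\le\tfrac13\,|\log\om-\log\tilde\om| .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Phi}, $\mu^3\Phi(\om,\cdot)$ maps $B$ into itself with Lipschitz constant at most $1/4$, so it has a unique fixed point. The fixed points $a,\tilde a$ corresponding to $(\om,\mu)$ and $(\tilde\om,\tilde\mu)$ satisfy
\[
\|a-\tilde a\|\le\tfrac14|\log\om-\log\tilde\om|+\tfrac14\|a-\tilde a\|+C_1\g^{-3}|\mu^3-\tilde\mu^3| .
\]
This gives both continuity and \eqref{aLip}.
\end{proof}

\section{The solution}\label{sec:sol}

We keep the parameters for which no cut-off is active:
\[
\mA_\g:=\big\{(\om,\mu)\in(0,\infty)\times(0,\delta\g):\ m_j\big(\om,a(\om,\mu)\big)\ge\eta_j\ \ \forall j\ge1\big\}.
\]
In this section $(\om,\mu)\in\mA_\g$, $a:=a(\om,\mu)$ and $z:=(\om,a)$.

\begin{lemma}[Existence]\label{lem:ex}
The function $u$ with components $u_j:=\mu\lm_j^{-2}Y_j(z)$ is a classical solution of \eqref{K}\eqref{Dir} and satisfies \eqref{est}.
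\end{lemma}

\begin{proof}
All the $\chi_j(z)$ equal $1$, so \eqref{system} holds. By \eqref{Y},
\[
\|u_j\|\le C\,\frac\mu\g\,\lm_j^{\tau-1}\|g_j\| .
\]
Since $s_1+\tau-1\le s_0$, this gives $\|u\|_{s_1}\le C\mu/\g$. The equation $\om^2u_{tt}=(1+a)\Delta u+\mu g$ then yields
\[
\om^2\|u_{tt}\|_{s_1-2}\le2\|u\|_{s_1}+\mu\|g\|_{s_1-2}\le C\mu/\g,
\]
because $\g<\lm_1$. Finally, $s_1>2$ by \eqref{range}, so $u$ is classical.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:un}
If $\delta$ is small enough, depending on $R$ but not on $\g$, then $\|u\|_{s_1}<R$ and $u$ is the only solution in this ball.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{est}. Let $v$ be a solution with $\|v\|_{s_1}<R$, and put $b:=\mu\sum_j\lm_j^2v_j^2\in H$. Subtracting the two equations gives
\[
D_j(z)(u_j-v_j)=(b-a)v_j .
\]
By \eqref{inv}, $\|u_j-v_j\|\le12\,\eta_j^{-1}\|a-b\|\,\|v_j\|$. Therefore
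\begin{align*}
\|a-b\|&\le2\mu\sum_j\lm_j^2\|u_j+v_j\|\,\|u_j-v_j\|\\
&\le C\,\frac\mu\g\,\|a-b\|\sum_j\lm_j^{\tau+3}\|u_j+v_j\|\,\|v_j\|\ \le\ C\delta R^2\,\|a-b\|,
\end{align*}
by the Cauchy--Schwarz inequality and $\tau+3\le2s_1$. If $C\delta R^2<1$, then $a=b$, and so $u=v$.
\end{proof}

\section{The Cantor set of parameters}\label{sec:Cantor}

\begin{lemma}[The Cantor set]\label{lem:Cantor}
$\mA_\g$ is a Cantor set with property \emph{(ii)} of Theorem \ref{thm:Dir}.
\end{lemma}

\begin{proof}
The set is relatively closed, because $a(\om,\mu)$ and the $m_j$ are continuous. Fix $\mu\in(0,\delta\g)$, and for $l\ge1$ put
\[
F_l(\om):=\log\om+\log p_l\big(a(\om,\mu)\big).
\]
By \eqref{Hill} and \eqref{aLip},
\begin{equation}\label{mono}
F_l(\tilde\om)-F_l(\om)\ge\tfrac23(\log\tilde\om-\log\om)\qquad\text{for }\om<\tilde\om .
\end{equation}
Since $\eta_j<1$, every $\om\in(\bom_1,\bom_2)$ with $(\om,\mu)\notin\mA_\g$ lies in one of the sets
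\[
E_{j,l}:=\{\om\in(\bom_1,\bom_2):\ |F_l(\om)-\log\lm_j|<\eta_j\},\qquad j,l\ge1 .
\]
By \eqref{mono}, $E_{j,l}$ has diameter at most $3\bom_2\eta_j$. If it contains a point $\om$, then $\bom_1l/3\le\om p_l<e\lm_j$, so $l<9\lm_j/\bom_1$. Hence
\[
\Big|\bigcup_{j,l}E_{j,l}\Big|\le27\,\frac{\bom_2}{\bom_1}\sum_j\lm_j\eta_j=27\,\frac{\bom_2}{\bom_1}\,\g\sum_j\Big(\frac{\lm_1}{\lm_j}\Big)^\tau .
\]
The series converges by \eqref{Weyl}, since $\tau>d$. Integrating in $\mu$ proves (ii).

It remains to see that the section at $\mu$ contains no interval $[\om,\tilde\om]$. The image of such an interval under $F_l$ is an interval which tends to $+\infty$ as $l\to\infty$, and whose length is bounded below by \eqref{mono}. By \eqref{Weyl}, $\log\lm_j\to\infty$ with gaps tending to zero. So for large $l$ the image contains some $\log\lm_j$, and $m_j$ vanishes at the corresponding frequency.
\end{proof}

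\section{Inversion of the linear operators}\label{sec:inv}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
Multiplication by $a\in B$ has norm at most $1/2$ on $H$. Hence $h:=f/(1+a)$ satisfies $\|h\|\le2\|f\|$. Expand $h$ and $y$ in the basis $(\psi_l)$ of Lemma \ref{lem:Hill}. Testing against $\psi_l$ shows that $D_j(z)y=f$ is equivalent to
\[
\big(1-\om^2p_l^2/\lm_j^2\big)\,y_l=h_l\qquad\forall l\ge0 .
\]
The factor on the left equals $1$ for $l=0$. For $l\ge1$ it equals $1-e^{2\xi}$ for some $\xi$ with $|\xi|\ge m_j(z)$. As $m_j(z)\le1$, its modulus is in both cases at least $1-e^{-2m_j(z)}\ge m_j(z)/2$. So there is exactly one solution, and $\|y\|_{(a)}\le2\|h\|_{(a)}/m_j(z)$. Since $\frac34\|\cdot\|^2\le\|\cdot\|_{(a)}^2\le\frac54\|\cdot\|^2$, we obtain \eqref{inv}.

To prove \eqref{invLip}, let $\tilde y:=D_j(\tilde z)^{-1}f$. By symmetry we may assume $\om\le\tilde\om$. Using the equation for $\tilde y$ to eliminate $\tilde y''$, we find
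\[
D_j(z)(y-\tilde y)=\big(D_j(\tilde z)-D_j(z)\big)\tilde y=\Big(1-\frac{\om^2}{\tilde\om^2}\Big)\big(f-(1+\tilde a)\tilde y\big)+(\tilde a-a)\tilde y .
\]
Here $0\le1-\om^2/\tilde\om^2\le2\log(\tilde\om/\om)$. By \eqref{inv} at $\tilde z$ and $m_j(\tilde z)\le1$, the right-hand side has norm at most $C\dist(z,\tilde z)\|f\|/m_j(\tilde z)$. Applying \eqref{inv} at $z$ gives \eqref{invLip}.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:Dir}]
Part (i) follows from Lemmas \ref{lem:ex} and \ref{lem:un}. The statements about $\mA_\g$ are Lemma \ref{lem:Cantor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
The component $u_0$ does not appear in $\int_\Omega|\nabla u|^2dx$. So \eqref{K} splits into system \eqref{system} for the modes $j\ge1$ and the equation
\[
\om^2u_0''=\mu g_0 .
\]
About the $\lm_j$, Sections \ref{sec:fix}--\ref{sec:inv} use only $\lm_1>0$ and \eqref{Weyl}. They therefore apply to the modes $j\ge1$, and give a set $\mA_\g$ and a locally unique solution of \eqref{system} satisfying \eqref{est}.

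Since $g_0$ has zero mean, the equation for $u_0$ has exactly one periodic solution with zero mean. By Fourier series,
\[
\|u_0\|\le\|u_0''\|=\mu\om^{-2}\|g_0\| .
\]
Replace $\mA_\g$ by $\mA_\g\cap\{\om^2\ge\g\}$. On this set the whole solution $u$ satisfies \eqref{est}, and it lies in the ball of radius $R$ if $\delta$ is small. Any other zero-mean solution in that ball has the same component $u_0$, and has the same components $u_j$, $j\ge1$, by Lemma \ref{lem:un}.

Property (ii) persists. If $\g\le\bom_1^2$, nothing has been removed from $\mR_\g$. If $\g>\bom_1^2$, the inequality is trivial once $\bar C\ge\bom_1^{-2}$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:Hill}]
We have $3/4\le1+a\le5/4$. So the form $\int_\T y'^2dt$ is closed and nonnegative in $L^2(\T,(1+a)dt)$, its kernel consists of the constants, and its domain $H$ is compactly embedded. The spectral theorem for operators with compact resolvent and the min-max principle \cite[XIII.14, XIII.1]{RS} give the basis $(\psi_l)$ with the stated properties, together with the formula
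\[
p_l(a)^2=\min_{\substack{E\subset H\\ \dim E=l+1}}\ \max_{y\in E\setminus\{0\}}\ \frac{\int_\T y'^2\,dt}{\int_\T(1+a)y^2\,dt}.
\]
For $a,b\in B$ we have $1+b\le e^{2\|a-b\|}(1+a)$ pointwise. Hence $p_l(a)\le e^{\|a-b\|}p_l(b)$, and exchanging $a$ and $b$ gives the first inequality in \eqref{Hill}. Since $p_l(0)=\lceil l/2\rceil$, it follows that $p_l(a)\ge e^{-1/4}\,l/2\ge l/3$.
\end{proof}

\end{document}
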